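\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\lgrp}{$\ell$-group}
\newcommand{\lidl}{$\ell$-i\-de\-al}
\newcommand{\eqdef}{\overset{\mathrm{def}}{=}}
\newcommand{\bck}[1]{[\![{#1}]\!]}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\setm}[2]{\set{{#1}\mid{#2}}}
\newcommand{\vecm}[2]{\left({#1}\mid{#2}\right)}
\newcommand{\seq}[1]{\langle{#1}\rangle}
\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\FL}{\operatorname{F}_{\ell}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\Pow}{Pow}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Spectral subspaces via functions]{Spectral subspaces of $\ell$-spectra in size aleph one, via vector lattices of functions}
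\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Plo\v{s}\v{c}ica and Wehrung proved that a completely normal distributive $0$-lattice~$L$ of cardinality at most~$\aleph_1$ is always a homomorphic image of the lattice of principal \lidl{s} of a vector lattice, over any prescribed countable totally ordered division ring.
We give a short, self-contained proof of that theorem.
We view~$L$ as a lattice of sets and construct a vector space of functions whose positivity sets are exactly the members of~$L$.
The main step is a statement about functions into a dense chain, and it takes one application of complete normality.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The \emph{\lidl{s}} of an Abelian lattice-ordered group (or \emph{\lgrp})~$G$ are those order-convex subgroups of~$G$ that are also sublattices.
The prime ones, with the hull-kernel topology, form the \emph{$\ell$-spectrum}~$\Spec{G}$.
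The principal ones form a distributive lattice with zero, denoted by~$\Idc{G}$, which is the Stone dual of~$\Spec{G}$.
Hence the question of which spaces are $\ell$-spectra (cf. Mundici \cite[Problem~2]{Mund2011}) amounts to asking which lattices have the form~$\Idc{G}$.

A necessary condition is \emph{complete normality}: for all elements~$a$ and~$b$ there are~$x$ and~$y$ such that
 \begin{equation}\label{Eq:CN}
 x\vee b=a\vee y=a\vee b\quad\text{and}\quad x\wedge y=0\,.
 \end{equation}
This condition is sufficient for countable lattices (Wehrung~\cite{MV1}), but not in cardinality~$\aleph_1$ (Delzell and Madden~\cite{DelMad1994}).
Nevertheless, by Plo\v{s}\v{c}ica and Wehrung \cite[Theorem~7.4]{MV2}, \emph{if~$\kk$ is a countable totally ordered division ring and~$L$ is a completely normal distributive $0$-lattice of cardinality at most~$\aleph_1$, then~$\Idc{F}$ maps homomorphically onto~$L$ for some $\kk$-vector lattice~$F$}.
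Neither the bound on~$L$ nor the one on~$\kk$ can be removed (cf. Wehrung~\cite{Ceva} and \cite[\S~9]{RAlg}, respectively).
In the sequel~\cite{MV3}, the same authors characterized the lattices of cardinality at most~$\aleph_1$ that are \emph{isomorphic} to some~$\Idc{G}$; we do not reprove that characterization.

The argument in~\cite{MV2} starts from a free vector lattice, identifies its principal \lidl{s} with finite unions of open polyhedral cones, and extends a lattice homomorphism into~$L$ by one hyperplane at a time.
Each extension relies on consonance kernels, on an extension lemma for semi-Heyting sublattices, and on a relative completeness result for Boolean algebras, obtained through quantifier elimination.
Another treatment of that step is given in \cite[Lemma~6.1]{MV3}.
There, a Farkas-type criterion and an induction with four cases reduce the problem to finite hyperplane arrangements, where it is solved by \cite[Lemma~6.6]{MV1}.

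In this paper we prove the theorem stated above (cf. Theorem~\ref{T:Main}) without any of those tools.
We represent~$L$ as a lattice of subsets of a set~$X$ and look for~$F$ among the vector lattices of functions from~$X$ to an ultrapower of~$\kk$.
The map $\Idc{F}\to L$ will be given by taking supports, so it will automatically be a homomorphism.
All that needs to be arranged is that the supports belong to~$L$.
When a function~$e$ is adjoined to a vector space~$V$, this only involves the sets where $e>v$ and where $e<v$, for $v\in V$.
The problem thus becomes order-theoretical, and Lemma~\ref{L:Adjust} solves it for one~$v$ at a time.
Beyond the first properties of vector lattices, we only assume the Birkhoff--Stone representation theorem and the existence of a nonprincipal ultrafilter on~$\omega$.
Section~\ref{S:Trees}, which is not needed for the main theorem, shows that the results of~\cite{MV2} on diagrams follow as well.

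Several ingredients come from earlier work.
The closest is~\cite{MV3}, where generators are already adjoined one at a time, each with a prescribed value in~$L$, after which the new half-spaces are handled in~$\omega$ steps; our Lemma~\ref{L:Adjust} takes over the role of \cite[Lemma~6.1]{MV3}.
The sets $\setm{p\in X}{f(p)>g(p)}$ obey the disjointness law and the triangle inequality of the \emph{Cevian operations} of Wehrung~\cite{Ceva}, whose existence in size~$\aleph_1$ was first proved by Plo\v{s}\v{c}ica \cite[Theorem~3.2]{Plo21}.
The formulas~\eqref{Eq:UW} imitate the shortest path amalgamation of metric spaces, and the recursion in Lemma~\ref{L:Ext} follows the pattern of Urysohn's Lemma.
Representations by functions with values in an ultrapower are classical; see Di Nola~\cite{DiNola1991} for MV-algebras.

\section{Basic concepts}\label{S:Basic}

\subsection{Lattices of sets}
Finite sets count as countable.
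A \emph{$0$-lattice} is a lattice with a least element, and~$\Pow{X}$ is the lattice of all subsets of a set~$X$.
The Birkhoff--Stone representation theorem (cf. Gr\"atzer \cite[\S~II.1]{LTF}) states that every distributive $0$-lattice is isomorphic to a sublattice~$L$ of some~$\Pow{X}$ with $\varnothing\in L$.
If such an~$L$ is completely normal, then for all $U,W\in L$ there are $A,B\in L$ such that
 \begin{equation}\label{Eq:Split}
 U\setminus W\subseteq A\subseteq U\,,\qquad
 W\setminus U\subseteq B\subseteq W\,,\qquad
 A\cap B=\varnothing\,.
 \end{equation}
Indeed, apply~\eqref{Eq:CN} to $(a,b)\eqdef(U,W)$ and set $A\eqdef x\cap U$ and $B\eqdef y\cap W$.

\subsection{Vector lattices}
Throughout the paper, $\kk$ is a \emph{countable} totally ordered division ring and all vector spaces are left $\kk$-vector spaces.
A \emph{vector lattice} is a vector space~$F$ with a translation-invariant lattice ordering whose positive cone satisfies $\kk^+F^+\subseteq F^+$.
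Its \lidl{s} are required to be subspaces, so the one generated by an element~$a$ is
 \[
 \seq{a}\eqdef\setm{x\in F}{|x|\leq\lambda|a|\text{ for some }\lambda\in\kk^+}\,.
 \]
The assignment $a\mapsto\seq{a}$ is a $0$-lattice homomorphism from~$F^+$ onto the lattice~$\Idc{F}$ of all principal \lidl{s}.
Translations and multiplications by positive scalars are lattice automorphisms of~$F$, while $x\mapsto-x$ exchanges joins and meets.
Consequently, the sublattice generated by a subspace of~$F$ is again a subspace.

The following is an instance of the saturation of ultrapowers (cf. Chang and Keisler \cite[\S~6.1]{ChKe}).

\begin{lemma}[Folklore]\label{L:Sat}
There is a nonzero totally ordered vector space~$\KK$ with the following property.
A countable system of conditions on one unknown~$x$, each of the form $x<y$, $x=y$, or $x>y$ with $y\in\KK$, has a solution in~$\KK$ provided that all its finite subsystems do.
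\end{lemma}

\begin{proof}
Let $\KK\eqdef\kk^{\omega}/\cU$ for a nonprincipal ultrafilter~$\cU$ on~$\omega$.
List the conditions as $x\mathrel{R_i}y_i$ for $i<\omega$, and represent each~$y_i$ by a sequence $\vecm{y_{i,m}}{m<\omega}$.
For each~$m$, let $r_m\leq m$ be largest such that the system $\vecm{x\mathrel{R_i}y_{i,m}}{i<r_m}$ has a solution in~$\kk$, and let~$x_m$ be such a solution.
For any~$n$, the first $n+1$ conditions have a common solution in~$\KK$, so $r_m>n$ for $\cU$-almost all~$m$.
Hence the class of $\vecm{x_m}{m<\omega}$ satisfies every condition.
\end{proof}

We fix such a~$\KK$.
Being a nonzero ordered vector space over the rationals, the chain~$\KK$ is dense and has no endpoints.
For any set~$X$, the functions $X\to\KK$ form a vector lattice~$\KK^X$ under the pointwise operations.
For $f,g\in\KK^X$ we write $\bck{f>g}\eqdef\setm{p\in X}{f(p)>g(p)}$, and likewise for~$<$ and~$\neq$.

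\section{An extension lemma for spaces of functions}\label{S:Ext}

In this section~$X$ is a set and~$L$ is a completely normal sublattice of~$\Pow{X}$ with $\varnothing\in L$.
Our aim is Lemma~\ref{L:Ext}, which enlarges a countable space of functions while keeping all positivity sets in~$L$.

\begin{definition}\label{D:Adm}
Let $f,f',g\in\KK^X$.
We say that~$f$ is \emph{compatible} with~$g$ if $\bck{f>g}$ and $\bck{f<g}$ both belong to~$L$.
We write $f\equiv_gf'$ if $\bck{f>g}=\bck{f'>g}$ and $\bck{f<g}=\bck{f'<g}$.
A subspace~$V$ of~$\KK^X$ is \emph{admissible} if $\bck{v>0}\in L$ for all $v\in V$.
\end{definition}

Since $\bck{u>v}=\bck{u-v>0}$, any two elements of an admissible subspace are compatible.
The next lemma is the only place where complete normality is used.

\begin{lemma}\label{L:Adjust}
Let~$S$ be a nonempty finite subset of~$\KK^X$ and let $e,v\in\KK^X$ be compatible with all elements of~$S$.
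Then there exists $e'\in\KK^X$, compatible with~$v$, such that $e'\equiv_se$ for all $s\in S$.
\end{lemma}

\begin{proof}
By assumption, $L$ contains the sets
 \begin{equation}\label{Eq:UW}
 U\eqdef\bigcap_{s\in S}\bigl(\bck{e>s}\cup\bck{s>v}\bigr)\,,\qquad
 W\eqdef\bigcap_{s\in S}\bigl(\bck{v>s}\cup\bck{s>e}\bigr)\,.
 \end{equation}
Observe that for every $p\in X$,
 \begin{align*}
 p\notin U&\quad\text{if{f}}\quad e(p)\leq s(p)\leq v(p)\text{ for some }s\in S\,,\\
 p\notin W&\quad\text{if{f}}\quad v(p)\leq s(p)\leq e(p)\text{ for some }s\in S\,.
 \end{align*}
Pick $A,B\in L$ satisfying~\eqref{Eq:Split}.
It suffices to find, for each $p\in X$, a value~$e'(p)$ that compares to every~$s(p)$, for $s\in S$, in the same way as~$e(p)$ does, and such that
 \begin{equation}\label{Eq:Goal}
 \begin{cases}
 e'(p)>v(p)\,,&\text{if }p\in A\,,\\
 e'(p)<v(p)\,,&\text{if }p\in B\,,\\
 e'(p)=v(p)\,,&\text{if }p\notin A\cup B\,;
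 \end{cases}
 \end{equation}
for then $\bck{e'>v}=A$ and $\bck{e'<v}=B$.

Suppose first that $p\in U\cap W$.
Then no~$s(p)$ lies between~$e(p)$ and~$v(p)$, endpoints included.
Hence, among the open intervals into which the finite set $\setm{s(p)}{s\in S}$ cuts~$\KK$, there is one containing both~$e(p)$ and~$v(p)$.
Since~$\KK$ is dense without endpoints, that interval also has elements on either side of~$v(p)$.
We can thus choose~$e'(p)$ in it so that~\eqref{Eq:Goal} holds.

At all other points, $e'(p)\eqdef e(p)$ satisfies~\eqref{Eq:Goal}.
Indeed, if $p\in U\setminus W$, then $p\in A$ and $v(p)\leq s(p)\leq e(p)$ for some $s\in S$.
As $p\in U$, those three values are not all equal, so $e(p)>v(p)$.
Symmetrically, if $p\in W\setminus U$, then $p\in B$ and $e(p)<v(p)$.
Finally, if $p\notin U\cup W$, then $p\notin A\cup B$ and $e(p)\leq v(p)\leq e(p)$.
\end{proof}

\begin{lemma}[Extension Lemma]\label{L:Ext}
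Let~$V$ be a countable admissible subspace of~$\KK^X$ and let $C\in L$.
Then there exists $e\in\KK^X$ such that $\bck{e>0}=C$ and $V+\kk e$ is admissible.
\end{lemma}

\begin{proof}
Write $V=\setm{v_n}{n<\omega}$ with $v_0=0$, repetitions being allowed.
Let~$e_0$ be any function that is positive on~$C$ and zero elsewhere; it is compatible with~$v_0$.
Suppose that~$e_n$ is compatible with $v_0,\dots,v_n$.
So is~$v_{n+1}$, thus Lemma~\ref{L:Adjust} yields a function~$e_{n+1}$, compatible with~$v_{n+1}$, such that $e_{n+1}\equiv_{v_i}e_n$ for all $i\leq n$.
In particular, $e_{n+1}$ is compatible with $v_0,\dots,v_{n+1}$, and the recursion goes on.

By construction, $e_n\equiv_{v_i}e_i$ whenever $i\leq n$.
For a given $p\in X$, consider the conditions ``$x$ compares to~$v_i(p)$ in the same way as~$e_i(p)$ does'', for $i<\omega$.
Those with $i\leq n$ are satisfied by~$e_n(p)$.
By Lemma~\ref{L:Sat}, they all have a common solution~$e(p)$.
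This defines $e\in\KK^X$ such that $e\equiv_{v_i}e_i$ for all~$i$.
Hence $\bck{e>0}=C$ and~$e$ is compatible with every element of~$V$.

Any element of $V+\kk e$ outside~$V$ has the form $\lambda(e-v)$ with $\lambda\in\kk\setminus\set{0}$ and $v\in V$.
According to the sign of~$\lambda$, the set $\bck{\lambda(e-v)>0}$ is either $\bck{e>v}$ or $\bck{e<v}$, so it belongs to~$L$.
\end{proof}

\section{Representing lattices of size aleph one}\label{S:Repr}

In this section we reach the main theorem by iterating Lemma~\ref{L:Ext}.
We first record how an admissible subspace gives rise to a lattice homomorphism.

\begin{lemma}\label{L:Supp}
In the context of Section~\textup{\ref{S:Ext}}, let~$F$ be the sublattice of~$\KK^X$ generated by an admissible subspace~$V$.
Then~$F$ is a vector lattice, and $\sigma\seq{f}\eqdef\bck{f\neq0}$ defines a $0$-lattice homomorphism $\sigma\colon\Idc{F}\to L$ whose range contains $\bck{v>0}$ for all $v\in V$.
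\end{lemma}

\begin{proof}
We observed in Section~\ref{S:Basic} that~$F$ is a subspace.
Since~$\KK$ is a chain, $f\mapsto\bck{f>0}$ is a lattice homomorphism $\KK^X\to\Pow{X}$.
It sends~$V$ into~$L$, thus also~$F$ into~$L$, so it restricts to a $0$-lattice homomorphism $F^+\to L$.
Two functions that generate the same \lidl\ vanish at the same points.
Hence that homomorphism factors through the surjective homomorphism $F^+\to\Idc{F}$, and the induced map is~$\sigma$.
Finally, $\bck{v>0}=\sigma\seq{v\vee0}$.
\end{proof}

\begin{theorem}[Plo\v{s}\v{c}ica and Wehrung]\label{T:Main}
For every countable totally ordered division ring~$\kk$ and every completely normal distributive $0$-lattice~$L$ of cardinality at most~$\aleph_1$, there are a $\kk$-vector lattice~$F$ and a surjective lattice homomorphism $\Idc{F}\twoheadrightarrow L$.
\end{theorem}

\begin{proof}
We may assume that $L=\setm{C_{\xi}}{\xi<\omega_1}$ is a sublattice of some~$\Pow{X}$, with $\varnothing\in L$.
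We define an ascending chain $\vecm{V_{\xi}}{\xi\leq\omega_1}$ of admissible subspaces of~$\KK^X$, with~$V_{\xi}$ countable for $\xi<\omega_1$.
Set $V_0\eqdef\set{0}$ and take unions at limit ordinals.
Given~$V_{\xi}$ with $\xi<\omega_1$, Lemma~\ref{L:Ext} yields~$e_{\xi}$ such that $\bck{e_{\xi}>0}=C_{\xi}$ and $V_{\xi+1}\eqdef V_{\xi}+\kk e_{\xi}$ is admissible; that space is countable because~$V_{\xi}$ and~$\kk$ are.
Now apply Lemma~\ref{L:Supp} to~$V_{\omega_1}$.
The range of~$\sigma$ contains every~$C_{\xi}$.
\end{proof}

A vector lattice over the rationals has the same principal \lidl{s} as its underlying \lgrp.
Taking $\kk\eqdef\mathbb{Q}$, we thus get the following.

\begin{corollary}\label{C:Grp}
If~$L$ is a completely normal distributive $0$-lattice of cardinality at most~$\aleph_1$, then~$\Idc{G}$ maps homomorphically onto~$L$ for some Abelian \lgrp~$G$.
\end{corollary}

A generalized spectral space is completely normal if{f} its lattice of compact open sets is, and Stone duality turns surjective lattice homomorphisms into embeddings onto spectral subspaces (see Wehrung~\cite{MVRS} for an account).
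Corollary~\ref{C:Grp} therefore has the following topological form.

\begin{corollary}\label{C:Spec}
If a completely normal generalized spectral space has at most~$\aleph_1$ compact open sets, then it is homeomorphic to a spectral subspace of~$\Spec{G}$ for some Abelian \lgrp~$G$.
\end{corollary}

\section{Extending homomorphisms along trees}\label{S:Trees}

In~\cite{MV2}, Theorem~\ref{T:Main} is deduced from two statements about free vector lattices, namely \cite[Theorems~7.2 and~7.3]{MV2}.
In this section we verify that those also follow from Lemma~\ref{L:Ext}.
A homomorphism~$h$ of vector lattices induces a $0$-lattice homomorphism $\Idc{h}\colon\seq{a}\mapsto\seq{h(a)}$, and the resulting functor~$\Idc$ preserves directed colimits.
We write~$\FL(I)$ for the free vector lattice on a set~$I$, and $\eta_{I,J}\colon\Idc\FL(I)\to\Idc\FL(J)$ for the map induced by an inclusion $I\subseteq J$.

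\begin{theorem}\label{T:OneStep}
Let $I\subset J$ be countable sets with $J\setminus I$ infinite, and let~$L$ be a countable completely normal distributive $0$-lattice.
Then every $0$-lattice homomorphism $\varphi\colon\Idc\FL(I)\to L$ can be written as $\psi\circ\eta_{I,J}$ for a surjective lattice homomorphism $\psi\colon\Idc\FL(J)\twoheadrightarrow L$.
\end{theorem}

\begin{proof}
We first recall why every countable totally ordered vector space embeds into~$\KK$.
An embedding~$\iota$ of a subspace~$H$ extends to $H+\kk a$, for $a\notin H$, by sending~$a$ to an element that compares to each~$\iota(b)$ in the same way as~$a$ compares to~$b$.
Such an element exists by Lemma~\ref{L:Sat}, because~$\KK$ is dense without endpoints.
It remains to iterate along a basis.

Now represent~$L$ in~$\Pow{X}$ as before and set $E\eqdef\FL(I)$.
For each $p\in X$, the set $N_p\eqdef\setm{a\in E}{p\notin\varphi\seq{a}}$ is an \lidl\ of~$E$.
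For any $a\in E$, it contains either $a\vee0$ or $(-a)\vee0$, since the meet of those elements is~$0$.
Hence~$E/N_p$ is totally ordered, so, being countable, it embeds into~$\KK$.
The composite maps $E\to E/N_p\to\KK$ are the components of a vector lattice homomorphism $h\colon E\to\KK^X$ such that $\bck{h(a)\neq0}=\varphi\seq{a}$ for all $a\in E$.
In particular $\bck{h(a)>0}=\varphi\seq{a\vee0}$, so the countable subspace~$h[E]$ is admissible.

Write $L=\setm{C_j}{j\in J\setminus I}$.
By~$\omega$ applications of Lemma~\ref{L:Ext}, there is an admissible subspace $V\supseteq h[E]$ containing, for each $j\in J\setminus I$, a function~$e_j$ with $\bck{e_j>0}=C_j$.
Let~$F$ and~$\sigma$ be given by Lemma~\ref{L:Supp}, and let $h'\colon\FL(J)\to F$ be the homomorphism sending each $i\in I$ to~$h(i)$ and each $j\in J\setminus I$ to~$e_j$.
Then $\psi\eqdef\sigma\circ\Idc{h'}$ is surjective and $\psi\circ\eta_{I,J}=\varphi$.
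\end{proof}

\begin{corollary}\label{C:Trees}
Let~$T$ be a poset with least element~$\bot$ in which each set ${\downarrow}t\eqdef\setm{s\in T}{s\leq t}$ is countable and well-ordered.
Let $\vecm{L_s,\varphi_{s,t}}{s\leq t\text{ in }T}$ be a commutative diagram of distributive $0$-lattices, with~$L_t$ countable and completely normal for $t\neq\bot$.
Let $I_{\bot}\subseteq\set{\bot}\times\omega$, and set $I_t\eqdef({\downarrow}t)\times\omega$ for $t\neq\bot$.
Then for any $0$-lattice homomorphism $\chi_{\bot}\colon\Idc\FL(I_{\bot})\to L_{\bot}$ there are surjective lattice homomorphisms $\chi_t\colon\Idc\FL(I_t)\twoheadrightarrow L_t$, for $t\neq\bot$, such that $\chi_t\circ\eta_{I_s,I_t}=\varphi_{s,t}\circ\chi_s$ whenever $s\leq t$.
\end{corollary}

\begin{proof}
As in~\cite{MV2}, we proceed upwards along~$T$.
Let $t\neq\bot$, suppose that~$\chi_s$ is defined for all $s<t$, and set $I\eqdef\bigcup_{s<t}I_s$.
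The maps $\varphi_{s,t}\circ\chi_s$ induce a $0$-lattice homomorphism from $\Idc\FL(I)=\varinjlim_{s<t}\Idc\FL(I_s)$ to~$L_t$.
Theorem~\ref{T:OneStep}, applied to that homomorphism with $J\eqdef I_t$, yields~$\chi_t$.
\end{proof}

\end{document}
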